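\documentclass[reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\renewcommand{\Pr}{\mb P}
\DeclareMathOperator{\Bin}{Binomial}

\title{Majority colouring of random digraphs via monotone processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anastos, Cooley, Kang and Kwan proved that a binomial random directed graph,
of any density, typically has a 3-colouring in which no vertex shares its
colour with more than half of its out-neighbours. We give a short,
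self-contained proof which needs no computer assistance. The colouring is found
by a deterministic algorithm, in expected time linear in the size of the
digraph: lists of colours first grow, and then shrink. The main observation is
that the growth stops before half of the vertices have acquired a second
colour, and that one half is small enough for the shrinking to succeed.
\end{abstract}

\maketitle

\section{Introduction}

In a maximum cut of a finite graph, no vertex has most of its neighbours on its
own side. This paper concerns the corresponding partitioning problem for
directed graphs, where two parts do not always suffice.

\subsection{Directed graphs}

Given a colouring of the vertices of a digraph, call a vertex
\emph{majority-coloured} if its colour appears on no more than half of its
out-neighbours. A \emph{majority colouring} is one in which all vertices have
this property. An odd directed cycle needs three colours. Kreutzer, Oum,
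Seymour, van der Zypen and Wood~\cite{KOSZW} showed that no digraph needs more
than four, and proposed the following.

\begin{conjecture}\label{conj}
Three colours suffice for a majority colouring of any digraph.
\end{conjecture}

They observed that a random colouring works when all out-degrees exceed a large
multiple of the logarithm of the number of vertices. At the sparse end,
Anastos, Lamaison, Steiner and Szab\'o~\cite{ALSS} used lists of size two to
handle digraphs of chromatic number at most six. See \cite{BM} for a recent
account of further partial results.

\subsection{Results}

Let $\mb D(n,p)$ be the random digraph on $V=\{1,\dots,n\}$ in which each
ordered pair of distinct vertices independently forms an arc with probability
$p$. We write ``whp'' for ``with probability tending to $1$ as $n\to\infty$''.
Anastos, Cooley, Kang and Kwan~\cite[Theorem~1.6]{ACKK} proved
Conjecture~\ref{conj} for this model. Our purpose is to give a simpler proof of
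their theorem.

\begin{theorem}\label{thm:main}
Let $p=p_n\in[0,1]$ be arbitrary and let $D\sim\mb D(n,p)$. Then whp $D$ has a
majority 3-colouring.

Moreover, a deterministic algorithm whp finds such a colouring. Its expected
runtime is $O(n)$ if $p=O(1/n)$ or $p\ge20\log n/n$, and is $O(n+n^2p)$ in all
cases.
\end{theorem}

The proof in \cite{ACKK} starts with a random recolouring process, whose
analysis involves an auxiliary Markov chain and computer-verified inequalities.
The resulting colouring is then repaired, using a marked configuration model
and a comparison with branching processes. None of this is needed here. Beyond
elementary estimates for binomial random variables, we use one coupling and one
double-counting argument.

\begin{remark}
In \cite{ACKK} the runtime is described as linear in $n$. When $np\to\infty$
and $np=o(\log n)$, this has to be read as linear in the size of the input. The
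algorithm of \cite{ACKK} inspects every out-neighbourhood in that range, and
Remark~\ref{rem:lower} shows that, in the adjacency-list model, one cannot
avoid reading $\Omega(n^2p)$ arcs there.
\end{remark}

\section{Outline of the paper and proof}\label{sec:outline}

We use the colours $\mb Z/3\mb Z$, and split the vertices into three almost
equal parts $V_0,V_1,V_2$.

\subsection{Growing the lists}

Each $v\in V_i$ starts with the list $\{i\}$. If $i$ appears in the lists of
more than half of its out-neighbours, then $v$ is in danger, and we enlarge its
list to $\{i,i+1\}$. This may endanger further vertices. The idea of passing
such lists on to endangered vertices comes from \cite[Section~5]{ACKK}. There
it is applied to a colouring with only $o(n)$ faults, and the task is to show
that only $o(n)$ lists grow.

We apply it directly to the partition, and ask for much less. If half of each
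part had enlarged lists, then each colour would appear in half of all lists. By
symmetry, a vertex would then be in danger with probability less than $1/2$.
This suggests that the growth stops before reaching half of any part, whatever
the value of $p$.

To prove this, we show that the adaptively chosen vertices can be treated as a
fixed set. This device goes back to Sellke~\cite{Sel} and
Scalia-Tomba~\cite{ST}, and is familiar from bootstrap percolation~\cite{JLTV}.
Our version is an instance of Kallenberg's predictable sampling
principle~\cite{Kal}.

\subsection{Shrinking the lists}

Next, we fix the colour of a vertex as soon as one of its options is safe under
all remaining choices for its out-neighbours. This pessimistic use of lists of
size two is taken from \cite{ALSS}. Suppose that a set $K$ is left with the
list $\{i,i+1\}$. Each of its vertices must have more out-neighbours in $K$
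than among the vertices with list $\{i-1\}$, of which there are $m>n/6$. Taking
parity into account, we show that for fixed sets a vertex is stuck in this way
with probability at most $|K|/(2m)$. So, among the $n/3$ vertices of $V_i$, we
expect too few stuck vertices to make up $K$.

Of course, $K$ depends on the digraph. We deal with this by leaving out the
out-neighbourhoods of a few vertices of $K$, adapting the leave-one-out method
from the theory of false discovery rates \cite{BY,FZ}. This rules out large
$K$. A small $K$ can only come from a special kind of cycle, and we break all
such cycles in advance by changing one list on each.

\subsection{Organisation}

Section~\ref{sec:key} describes the algorithm and states the key lemmas. The
two probabilistic lemmas are proved in Sections~\ref{sec:growth}
and~\ref{sec:blocked}, and Theorem~\ref{thm:main} is deduced in
Section~\ref{sec:finish}.

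\section{Key lemmas for majority 3-colouring}\label{sec:key}

Throughout, $n$ is large and $V_i$ is the set of vertices congruent to $i$
modulo $3$. We write $d(v,A)$ for the number of out-neighbours of $v$ in $A$,
and $d(v)=d(v,V)$. Cycles are directed, and may have length two.

\begin{definition}
Let $S\subseteq V$. A cycle is \emph{$S$-tight} if, for some $i$, it lies
inside $V_i$ and none of its vertices has an out-neighbour in
$V_{i-1}\setminus S$. Let $Z(S)$ be the set of vertices on $S$-tight cycles.
Define $F(S)\subseteq V$ by including $v\in V_i$ whenever at least one of the
following holds.
\begin{itemize}
\item[\textbf{F1}] More than half of the out-neighbours of $v$ lie in
$V_i\cup(S\cap V_{i-1})$.
\item[\textbf{F2}] $v$ lies in $Z(S)$, or has an out-neighbour in
$Z(S)\cap V_{i+1}$.
\end{itemize}
Say that $S$ is \emph{closed} if $F(S)\subseteq S$.
\end{definition}

Both $Z(S)$ and $F(S)$ are increasing in $S$, so an intersection of closed sets
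is closed. The smallest closed set can be found by starting with $T=\emptyset$
and repeatedly adding to $T$ a vertex of $F(T)\setminus T$. Note that
$T\subseteq F(T)$ throughout this process.

\begin{definition}\label{def:algorithm}
The \emph{colouring algorithm} has three steps.
\begin{enumerate}
\item Find the smallest closed set $U$, and let $Z=Z(U)\subseteq U$.
\item Give each $v\in V_i$ the list
\[
L(v)=\begin{cases}
\{i\}&\text{if }v\notin U,\\
\{i-1,i\}&\text{if $v$ is the smallest vertex of some $U$-tight cycle},\\
\{i,i+1\}&\text{otherwise.}
\end{cases}
\]
\item While some vertex $v$ has a list of size two containing a colour $\gamma$
which appears in the current lists of at most half of its out-neighbours,
replace $L(v)$ by $\{\gamma\}$.
\end{enumerate}
\end{definition}

We next describe what could prevent step (3) from colouring every vertex.

\begin{definition}
For disjoint $K,W\subseteq V$, say that $K$ \emph{outweighs $W$ at $v$} if
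\[
d(v,K)-d(v,W)\ge\begin{cases}1&\text{if $d(v)$ is odd,}\\
2&\text{if $d(v)$ is even.}\end{cases}
\]
This property is preserved if $K$ grows or $W$ shrinks. Let $X_i\subseteq U$ be
the set of vertices given the list $\{i,i+1\}$ in step (2). A set
$K\subseteq X_i$ is \emph{blocked} if it outweighs $V_{i-1}\setminus U$ at
every $v\in K$. A union of blocked subsets of $X_i$ is blocked, so there is a
largest one, which we call $K_i$.
\end{definition}

\begin{lemma}\label{lem:correct}
If $K_0,K_1,K_2$ are empty, then the algorithm ends with lists of size one, and
these form a majority colouring.
\end{lemma}

\begin{proof}
Let $K\subseteq X_i$ be the set of vertices whose final list is $\{i,i+1\}$. If
$v\in K$, then each of $i$ and $i+1$ appears in the final lists of more than
half of the out-neighbours of $v$. A vertex outside $K$ has at most one of
these colours, and a vertex of $V_{i-1}\setminus U$ has neither. Hence
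\[
2\big(\lfloor d(v)/2\rfloor+1\big)\le d(v)+d(v,K)-d(v,V_{i-1}\setminus U).
\]
So $K$ is blocked, and therefore empty.

Lists only shrink in step (3), so each vertex coloured in that step ends up
majority-coloured. It remains to consider $v\in V_i\setminus U$. The colour $i$
appears only in lists of vertices in $V_i$, $U\cap V_{i-1}$ and
$Z\cap V_{i+1}$. As $v\notin F(U)$, at most half of its out-neighbours lie in
the union of the first two sets, and none lies in the third.
\end{proof}

The next two lemmas are the substance of the proof. In both,
$D\sim\mb D(n,p)$ with $p\le20\log n/n$.

\begin{lemma}\label{lem:growth}
There is an absolute constant $\delta>0$ such that whp
$|U\cap V_i|\le(1/6-\delta)n$ for each $i$. Moreover, $\mb E|Z|=O(1)$.
\end{lemma}

\begin{lemma}\label{lem:blocked}
Let $\ell=\lfloor\log\log n\rfloor$. Then whp $|K_i|<4\ell^2$ for each $i$.
\end{lemma}

We will also use a Chernoff bound. Let $X\sim\Bin(a,p)$ and $Y\sim\Bin(b,p)$ be
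independent, where $0<a\le b$ and $a+b\le n$. Taking $t=\sqrt{b/a}$, for any
$p\in[0,1]$ we have
\begin{equation}\label{eq:chernoff}
\Pr[X>Y]\le\mb E\,t^{X-Y}\le e^{pa(t-1)+pb(1/t-1)}
=e^{-p(\sqrt b-\sqrt a)^2}\le e^{-p(b-a)^2/(2n)}.
\end{equation}

\section{The list-assignment process}\label{sec:growth}

Here we first study $F(S)$ for a fixed set $S$, and then transfer the
conclusion to $U$.

\begin{proof}[Proof of Lemma~\ref{lem:growth}]
Let $\delta=e^{-160}$. Let $s=\lfloor(1/6-\delta)n\rfloor$ if $np<150$, and
$s=\lfloor n/12\rfloor$ otherwise. Fix a set $S$ with exactly $s$ vertices in
each part.

\medskip\noindent\textit{Step 1: Vertices satisfying \textbf{F1}.}
The vertices of $V_i$ satisfy \textbf{F1} independently, each with probability
$q=\Pr[X>Y]$, where $X,Y$ are as in \eqref{eq:chernoff} with $a=|V_i|-1+s$ and
$b=n-1-a\ge a$. If $np<150$, then $\Pr[X>Y]\le\Pr[Y>X]$ and
$\Pr[X=Y]\ge(1-p)^n\ge e^{-151}$, so $q\le1/2-9\delta$. If $np\ge150$, then
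$b-a\ge n/6-1$, so \eqref{eq:chernoff} gives $q\le e^{-2}<1/7$. In both cases
$q|V_i|\le s-\delta n$. By Chebyshev's inequality, with probability $1-O(1/n)$
at most $s-\delta n/2$ vertices of $V_i$ satisfy \textbf{F1}.

\medskip\noindent\textit{Step 2: Vertices satisfying \textbf{F2}.}
Let $N=|V_i|$ and $\rho=Npe^{-Np/2}\le2/e$. Since
$|V_{i-1}\setminus S|\ge N/2$, summing over the possible cycle lengths $k$
gives
\[
\mb E|Z(S)\cap V_i|\le\sum_{k\ge2}k\cdot\frac{N^k}{k}\,p^k(1-p)^{kN/2}
\le\frac{\rho^2}{1-\rho}.
\]
The arcs from $V_{i-1}$ to $V_i$ are independent of $Z(S)\cap V_i$. So this
set, together with its in-neighbours in $V_{i-1}$, has expected size at most
$(1+np)\rho^2/(1-\rho)$, which is bounded uniformly in $p$. By Markov's
inequality, with probability $1-O(1/n)$ at most $\delta n/2$ vertices satisfy
\textbf{F2}. In summary,
\begin{equation}\label{eq:fixed}
\Pr\big[|F(S)\cap V_i|\le s\text{ for each }i\big]=1-O(1/n),
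\qquad\mb E|Z(S)|=O(1).
\end{equation}

\medskip\noindent\textit{Step 3: Dealing cards.}
The \emph{card} of a vertex $u\in V_i$ is its set of in-neighbours in
$V_{i+1}$. The cards of the vertices of $V_i$ are independent and identically
distributed, so we can generate $D$ in two stages. First, sample all arcs which
are not of the kind recorded on cards, and for each $i$ sample an unordered
\emph{deck} of $|V_i|$ cards. Second, deal each deck to its part by an
independent uniformly random bijection.

Condition on the first stage. For any set $T$, the sets $F(T)$ and $Z(T)$ can
now be computed just from the collection of cards which $T$ holds in each deck,
without knowing $T$ itself. Indeed, the only further information needed about
$v\in V_i$ is the pair $d(v,V_{i-1}\cap T)$, $d(v,V_{i-1}\setminus T)$. These
numbers count the cards containing $v$ which are, and are not, held by $T$.

Shuffle the decks and deal as follows. Start with $T=\emptyset$. While
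$F(T)\not\subseteq T$, add the smallest vertex of $F(T)\setminus T$ to $T$, and
hand it the top remaining card of its deck. This ends with $T=U$. Then continue
dealing from the top to the other vertices, in increasing order. Each recipient
is chosen without looking at the order of the undealt cards, so the resulting
bijections are uniform and independent, as required.

Let $S^*$ be the set of recipients of the top $s$ cards of each deck. Like $S$,
the set $S^*$ holds $s$ uniformly random cards from each deck, independently.
Therefore $(F(S^*),Z(S^*))$ has the same distribution as $(F(S),Z(S))$.
Averaging over the first stage, \eqref{eq:fixed} holds with $S^*$ in place of
$S$.

Suppose that $|F(S^*)\cap V_i|\le s$ for each $i$. We claim that
$U\subseteq S^*$. Otherwise, consider the first vertex $v\notin S^*$ to be added
to $T$, say with $v\in V_i$. Just before this happens we have $T\subseteq S^*$
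and $|T\cap V_i|=s$. But then $T\cup\{v\}\subseteq F(T)\subseteq F(S^*)$ has
$s+1$ vertices in $V_i$, a contradiction.

So $U\subseteq S^*$ with probability $1-O(1/n)$. This proves the first
assertion, and also gives $\mb E|Z|\le\mb E|Z(S^*)|+n\cdot O(1/n)=O(1)$.
\end{proof}

\section{Large blocked sets}\label{sec:blocked}

\subsection{A binomial inequality}

We begin with an estimate for fixed sets.

\begin{lemma}\label{lem:outweigh}
Let $p\le1/2$, and let $m$ be an integer with $1\le m<n/3$. Fix disjoint sets
$K,W\subseteq V$ with $|K|\le m\le|W|$, and a vertex $v\notin W$. In
$\mb D(n,p)$, the probability that $K$ outweighs $W$ at $v$ is at most
$|K|/(2m)$.
\end{lemma}

\begin{proof}
We may assume that $|W|=m$ and $v\notin K$. Write $k=|K|$, $r=k/m\le1$,
$X=d(v,K)$, $Y=d(v,W)$ and $\pi_j=\Pr[X-Y=j]$. For $0\le b<a\le k$ we have
\[
\frac{\binom ka\binom mb}{\binom kb\binom ma}
=\prod_{h=b}^{a-1}\frac{k-h}{m-h}\le r^{a-b},
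\]
so $\Pr[X=a,Y=b]\le r^{a-b}\,\Pr[X=b,Y=a]$. Hence $\pi_j\le r^j\pi_{-j}$ for
all $j\ge1$. In particular,
\begin{equation}\label{eq:two}
\pi_j\le\frac{r^2}{1+r^2}(\pi_j+\pi_{-j})\le\frac r2(\pi_j+\pi_{-j})
\qquad\text{for }j\ge2.
\end{equation}

It remains to consider the event that $X-Y=1$ and $d(v)$ is odd. In this event,
$v$ has an even number of out-neighbours among the $t\ge m$ vertices outside
$K\cup W\cup\{v\}$. That happens independently of $X$ and $Y$, with probability
$(1+(1-2p)^t)/2\le(1+e^{-2pm})/2$. Also, $\Pr[X=a+1]\le2kp\,\Pr[X=a]$ for all
$a\ge0$, so $\pi_1\le2kp\,\pi_0$. Thus the event has probability at most
\begin{equation}\label{eq:one}
\frac{\pi_1}2+\frac{e^{-2pm}\pi_1}2
\le\frac r2\,\pi_{-1}+\frac r2\big(2pm\,e^{-2pm}\big)\pi_0
\le\frac r2(\pi_{-1}+\pi_0).
\end{equation}
The right-hand sides of \eqref{eq:two} (over all $j\ge2$) and \eqref{eq:one}
sum to at most $r/2$.
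\end{proof}

\subsection{Leaving out vertices}

The key point is that if we are told a few vertices of $K_i\setminus Z$, then
we can reconstruct $K_i$ without looking at their out-neighbours.

\begin{proof}[Proof of Lemma~\ref{lem:blocked}]
Fix $i$, and write $K=K_i$, $W=V_{i-1}\setminus U$ and
$m=\lceil(1+\delta)n/6\rceil$. Note that $K\setminus Z\subseteq U\cap V_i$. So,
by Lemma~\ref{lem:growth} and Markov's inequality, the event
\[
\mc E=\big\{|Z|\le\ell\text{ and }|K|\le m\le|W|\big\}
\]
holds whp.

\medskip\noindent\textit{Step 1: Reconstruction.}
Fix $J\subseteq V_i$ of size $\ell$, and obtain $D^J$ from $D$ by deleting all
arcs with tail in $J$. Working in $D^J$, let $U^J$ be the smallest closed set
containing $J$, and assign lists as in step (2) of the algorithm, with $U^J$ in
place of $U$. Let $X^J$ be the set of vertices with list $\{i,i+1\}$, and let
$W^J=V_{i-1}\setminus U^J$. Finally, let $K^J$ be the largest subset of $X^J$
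which outweighs $W^J$ at each of its vertices outside $J$. Then
$J\subseteq K^J$, and $K^J$ is disjoint from $W^J$. We claim that
\begin{equation}\label{eq:reconstruct}
\text{if }J\subseteq K\setminus Z,\text{ then }W^J=W\text{ and }K^J=K.
\end{equation}

Indeed, suppose that $J\subseteq K\setminus Z$, and let
$J\subseteq S\subseteq U$. Since $Z(S)\subseteq Z$ avoids $J$, the $S$-tight
cycles are the same in $D$ and $D^J$, and hence so is $F(S)\setminus J$. Thus
$S$ is closed in $D$ if and only if it is closed in $D^J$. Taking $S=U$ gives
$U^J\subseteq U$, and then taking $S=U^J$ gives $U^J=U$. It follows that
$W^J=W$ and $X^J=X_i$, so $K^J\supseteq K$. In $D$, the set $K^J$ therefore
outweighs $W$ at the vertices of $J$ as well. So $K^J$ is blocked, and
$K^J=K$.

\medskip\noindent\textit{Step 2: Exposing the missing arcs.}
Condition on $D^J$. This determines $K^J$ and $W^J$, while the
out-neighbourhoods of the vertices of $J$ remain independent and keep their
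original distributions. By \eqref{eq:reconstruct}, the event
$\mc E_J=\mc E\cap\{J\subseteq K\setminus Z\}$ can only occur if
$|K^J|\le m\le|W^J|$ and $K^J$ outweighs $W^J$ in $D$ at every vertex of $J$.
By Lemma~\ref{lem:outweigh}, its conditional probability is at most
$(|K^J|/(2m))^\ell$. As $K=K^J$ on $\mc E_J$, we deduce that
\begin{equation}\label{eq:weighted}
\mb E\left[\frac{\mathbf 1_{\mc E_J}}{|K|^\ell}\right]\le\frac1{(2m)^\ell},
\end{equation}
where the ratio is taken to be zero outside $\mc E_J$.

\medskip\noindent\textit{Step 3: Double counting.}
If $\mc E$ holds and $|K|\ge4\ell^2$, then the number of sets $J$ for which
$\mc E_J$ holds is
\[
\binom{|K\setminus Z|}{\ell}\ge\frac{(|K|-2\ell)^\ell}{\ell!}
\ge\Big(1-\frac1{2\ell}\Big)^\ell\frac{|K|^\ell}{\ell!}
\ge\frac{|K|^\ell}{2\cdot\ell!}.
\]
Summing \eqref{eq:weighted} over $J$, we obtain
\[
\Pr\big[\mc E\text{ and }|K|\ge4\ell^2\big]
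\le2\cdot\ell!\binom{|V_i|}{\ell}\frac1{(2m)^\ell}
\le2\left(\frac{|V_i|}{2m}\right)^\ell=o(1),
\]
since $|V_i|/(2m)\to1/(1+\delta)$ and $\ell\to\infty$.
\end{proof}

\section{Finishing the proof of
\texorpdfstring{Theorem~\ref{thm:main}}{the main theorem}}\label{sec:finish}

The dense case is essentially the observation in \cite[Theorem~3]{KOSZW}.

\begin{proof}[Proof of Theorem~\ref{thm:main} in the case $p\ge20\log n/n$]
Give each vertex of $V_i$ the colour $i$, which takes time $O(n)$. Apply
\eqref{eq:chernoff} with $a=|V_i|-1$ and $b=n-|V_i|$. Each vertex fails to be
majority-coloured with probability at most $e^{-(1-o(1))np/18}=o(1/n)$, so the
union bound completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} in the case $p<20\log n/n$]
We use the algorithm in Definition~\ref{def:algorithm}.

\medskip\noindent\textit{Step 1: Small blocked sets.}
Whp every set of $k\le5\ell^2$ vertices spans at most $k$ arcs, since the
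expected number of exceptions is at most
\[
\sum_{k\le5\ell^2}n^k(k^2p)^{k+1}
\le\frac1n\sum_{k\le5\ell^2}(20k^2\log n)^{k+1}=n^{-1+o(1)}.
\]
By Lemmas~\ref{lem:growth} and~\ref{lem:blocked}, whp we also have
$|K_i\cup Z|\le5\ell^2$ for each $i$. Assume both properties. Every vertex of
$K_i$ has an out-neighbour in $K_i$, and every vertex of $Z$ has one in $Z$.
Consequently, every vertex of $K_i\cup Z$ has \emph{exactly one} out-neighbour
in $K_i\cup Z$.

In particular, $D[Z]$ is a disjoint union of $U$-tight cycles, so two different
lists are assigned on each of them. If $K_i$ met one of these cycles then,
following the unique out-neighbours, it would contain the whole cycle. This is
impossible, as all vertices of $K_i$ are assigned the same list. So
$K_i\cap Z=\emptyset$, and hence $K_i\subseteq V_i$.

Each $v\in K_i$ has $d(v,V_{i-1}\setminus U)<d(v,K_i)=1$. Any cycle in $K_i$
would therefore be $U$-tight, and would lie in $Z$. So $K_i$ contains no cycle,
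although each of its vertices has an out-neighbour in $K_i$. This forces
$K_i=\emptyset$, and Lemma~\ref{lem:correct} gives a majority 3-colouring.

\medskip\noindent\textit{Step 2: Runtime.}
Let $M$ be the total number of vertices and arcs of $D$. We build $U$ from
$T=\emptyset$, keeping a counter for \textbf{F1} at each vertex. When a vertex
joins $T$ we update the counters of its in-neighbours, so all additions due to
\textbf{F1} take total time $O(M)$. Whenever no such addition is available, we
compute $Z(T)$ and add all vertices satisfying \textbf{F2}, stopping if none is
new. Here $Z(T)\cap V_i$ is the union of the nontrivial strong components of
the digraph induced by $\{v\in V_i:d(v,V_{i-1}\setminus T)=0\}$, and strong
components can be found in linear time~\cite{Tar}. Every computation of $Z(T)$
but the last discovers a new vertex of $Z$, so there are at most $|Z|+1$ of
them.

If $D[Z]$ is not a disjoint union of cycles then we give up; by Step 1, whp
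this does not happen. Otherwise, assigning the lists takes time $O(M)$. So does
shrinking them, using one counter for each vertex and colour, because each list
shrinks at most once.

The total time is thus $O((|Z|+1)M)$, which is always $O(n^3)$. By a Chernoff
bound, $M\le2n+2n^2p$ with probability $1-e^{-\Omega(n)}$. Since
$\mb E|Z|=O(1)$, the expected runtime is $O(n+n^2p)$.
\end{proof}

\begin{remark}\label{rem:lower}
The runtime has the optimal order when $\lambda=np\to\infty$ and
$\lambda=o(\log n)$. Suppose that an algorithm is given the out-degrees, and
can read entries of the out-neighbour lists, each stored in a uniformly random
order. Suppose it outputs a 3-colouring after reading at most $\lambda n/20$
entries. At most $n/5$ vertices have had $\lambda/4$ or more entries read, and
whp all but $o(n)$ out-degrees lie in $[\lambda/2,2\lambda]$. So at least $n/2$
vertices have out-degree at most $2\lambda$ and more than half of their
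out-neighbours unread. At least $n/6$ of these share a colour. Given everything
that was read, each of them independently has all its unread out-neighbours in
that colour with probability at least $7^{-2\lambda}=n^{-o(1)}$. So whp the
output is not a majority colouring.
\end{remark}

\end{document}
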